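# TWO SHORT PROOFS ON REPRESENTATIONS OF ℤ-GROUPS

Claude

*Autonomous unpublished manuscript*

> **ABSTRACT:** Silver and Williams proved that when a finitely presented group maps onto $\mathbb Z$, the number of subgroups of index $2$, $3$ or $4$ in the kernel is never countably infinite. We prove this by the pigeonhole principle, without symbolic dynamics and for the three indices at once. The argument shows that infinitely many subgroups of index $r\le 4$ force $2^{\aleph_0}$ subgroups of every index $n\ge r$. We also derive their lifting theorem for knot commutator subgroups from one computation of intersection numbers.

*2020 Mathematics Subject Classification.* Primary 20E07; secondary 57K10.

## 1. Introduction

Let $\chi$ be a homomorphism from a finitely presented group $G$ onto $\mathbb Z$. Following [**SW06**], we call $K=\ker\chi$ a *finitely presented $\mathbb Z$-group*. The commutator subgroup of a knot group is the motivating example.

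Such a group can have infinitely many subgroups of a given index $n$. They are counted by the *transitive representations*, the homomorphisms $K\to S_n$ whose image is transitive on $\{1,\dots,n\}$. Each subgroup of index $n$ is the stabilizer of $1$ for exactly $(n-1)!$ of these.

In [**SW96**] Silver and Williams showed that the representations of $K$ in a finite group form a shift of finite type. In [**SW06**] they used this description to prove their dichotomy theorem: for $r=2,3,4$, the set of subgroups of index $r$ in $K$ is finite or uncountable. We prove it in the following form.

**Theorem 3.2. (Dichotomy)** *Suppose that a finitely presented $\mathbb Z$-group $K$ has infinitely many subgroups of index $r$, where $r\in\{2,3,4\}$. Then $K$ has $2^{\aleph_0}$ subgroups of index $n$ for every $n\ge r$.*

The case $n=r$ is Theorem 3.4 of [**SW06**], and the range $n\ge r!$ is Corollary 3.5 there. The original proof builds a shift from an HNN splitting of $G$, and identifies the lifts of a periodic representation with a Markov group. It then applies Kitchens' structure theorem [**Ki98**] and examines irreducible components in several cases. The proof below needs only the Reidemeister–Schreier presentation of $K$. Periodicity and the shift map play no part, and there are no cases.

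The second theorem of [**SW06**], numbered 4.3 there, concerns knots in $S^3$.

**Theorem 4.2.** *Let $K$ be the commutator subgroup of a knot group. Every epimorphism $K\to S_2$ lifts to an epimorphism $K\to S_3$, and every epimorphism $K\to\mathbb Z_3$ lifts to an epimorphism $K\to A_4$.*

The original proof factors the Alexander polynomial of a finite cover and applies Blanchfield duality. It then tracks degrees under reduction modulo $2$ and $3$, separately for the two assertions. We obtain both assertions by intersecting the lifts of one loop with one 2-chain.

We know of no other proofs of these theorems. In related work, Button [**Bu07**] counts the normal subgroups of prime index in $K$ using the Alexander polynomial, and exhibits knots for which ${\rm Hom}(K,S_3)$ is infinite. Lifting theorems for the knot group itself are due to Perko [**P76**], Hartley [**Ha83**] and Livingston [**Li95**].

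Several of our ingredients are borrowed. From [**SW06**] we keep the split extensions $S_m\to S_{m-1}$, the passage to a finite cover of the infinite cyclic cover, and the device of conjugating part of a representation by a transposition. That device goes back to the Substitution Lemma of [**SW99**]. Lemma 3.1 is an elementary substitute for Kitchens' theorem. Cocycles that vanish along a cut are used similarly in largeness criteria (see [**La09**], §3). In §4, the idea of translating homology generators toward both ends of an infinite cyclic cover comes from Milnor [**Mi68**].

## 2. Layered presentations

Call a group presentation *layered* if its generating set is a disjoint union $X_0\cup X_1\cup\cdots$ such that

- there is an integer $d$ with $|X_j|\le d$ for all $j$;
- each relator is a word in $X_j\cup X_{j+1}$ for some $j$.

We write $X[i,j]=X_i\cup\cdots\cup X_j$.

**Lemma 2.1.** *Every finitely presented $\mathbb Z$-group has a layered presentation.*

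**Proof.** Choose $x\in G$ with $\chi(x)=1$. Adjoin $x$ to a finite generating set, and multiply the other generators by powers of $x$ so that they lie in $K$. Then $G$ has a finite presentation on generators $x,a_1,\dots,a_s$ with $a_i\in K$. Each relator has exponent sum zero in $x$, so it is a word in the elements $a_{i,j}=x^{-j}a_ix^j$.

By the Reidemeister–Schreier theorem [**LS77**], $K$ is presented by the symbols $a_{i,j}$, subject to these finitely many words and all their translates in $j$. Choose $w\ge1$ so that the second subscripts within each word differ by at most $w$, and put
$$X_k=\{a_{i,j} : kw\le |j|<(k+1)w\}.$$
Both conditions hold, with $d=2sw$. ∎

**Example 2.2.** For $G=\langle x,a\mid x^{-1}ax=a^2\rangle$ we get $K=\langle a_j\mid a_{j+1}=a_j^2,\ j\in\mathbb Z\rangle$, with layers $X_k=\{a_k,a_{-k}\}$.

## 3. Lifting representations and counting subgroups

Fix a layered presentation of $K$. Regard $S_{m-1}$ as the stabilizer of $m$ in $S_m$. For $m=2,3,4$ we have
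$$S_m=A\rtimes S_{m-1}$$
with $A$ abelian. Namely, $A$ is $S_2$, $A_3$ or the Klein four-group. A *lift* of a homomorphism $\rho:K\to S_{m-1}$ is a homomorphism $K\to S_m$ that is congruent to $\rho$ modulo $A$.

**Lemma 3.1.** *Let $m\in\{2,3,4\}$, and suppose that $\rho:K\to S_{m-1}$ has infinitely many lifts. For every $i\ge0$ there are $j>i$, a homomorphism $\eta:K\to S_m$ and a generator $y\in X[i,j]$ such that $\eta$ agrees with $\rho$ on $X_i\cup X_j$, and $\eta(y)$ moves $m$.*

**Proof.** Infinitely many lifts have the same restriction to the finite set $X[0,i]$. Take $(m!)^d+1$ of them, and choose $j>i$ so large that their restrictions to $X[0,j]$ are distinct. Two of them, $\alpha$ and $\beta$, agree on $X_j$. These two also agree on $X_i$, and they differ at some $y\in X[i,j]$.

Put $\xi(g)=\alpha(g)\beta(g)^{-1}\in A$. Since $A$ is abelian, $\beta(g)$ and $\rho(g)$ act on it in the same way. Hence
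$$\xi(gh)=\xi(g)\,\beta(g)\xi(h)\beta(g)^{-1}=\xi(g)\,\rho(g)\xi(h)\rho(g)^{-1},$$
which says that $\eta(g)=\xi(g)\rho(g)$ defines a homomorphism. It agrees with $\rho$ on $X_i\cup X_j$, where $\xi=1$. Since $\xi(y)\ne1$, we have $\eta(y)\notin S_{m-1}$. ∎

**Theorem 3.2.** *Suppose that a finitely presented $\mathbb Z$-group $K$ has infinitely many subgroups of index $r$, where $r\in\{2,3,4\}$. Then $K$ has $2^{\aleph_0}$ subgroups of index $n$ for every $n\ge r$.*

**Proof.** Let $m$ be least such that ${\rm Hom}(K,S_m)$ is infinite, so that $2\le m\le r$. By minimality, some $\rho:K\to S_{m-1}$ has infinitely many lifts. Also by minimality, only finitely many representations $K\to S_m$ are intransitive, since each of these is determined by a partition of $\{1,\dots,m\}$ into two parts and two representations of smaller degree.

Repeated use of Lemma 3.1 gives integers $0=j_0<j_1<\cdots$ and blocks $B_k=X[j_{k-1},j_k]$, together with homomorphisms $\eta_k:K\to S_m$ and generators $y_k\in B_k$. Here $\eta_k$ agrees with $\rho$ on the two end layers of $B_k$, and $\eta_k(y_k)$ moves $m$.

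Let $c=(c_1,c_2,\dots)$ be any sequence in $\{0\}\cup\{m,\dots,n\}$. For $y\in B_k$ define an element of $S_n$ by
$$\theta_c(y)=\begin{cases}\rho(y)&\text{if } c_k=0,\\ (m\ c_k)\,\eta_k(y)\,(m\ c_k)&\text{otherwise,}\end{cases}$$
where $(m\ m)$ is the identity. Since $(m\ c_k)$ commutes with $S_{m-1}$, both formulas give $\rho$ on the end layers. So the definitions agree where blocks overlap. Each relator is a word in a single block, and on that block $\theta_c$ agrees with a homomorphism. Thus $\theta_c$ defines a homomorphism $K\to S_n$.

If $c_k=0$, then $\theta_c(y_k)$ fixes all the points $m,\dots,n$. Otherwise it moves exactly one of them, namely $c_k$, and sends it into $\{1,\dots,m-1\}$. In particular, distinct sequences give distinct homomorphisms.

The sequences in $\{0,m\}$ give infinitely many representations in $S_m$, so one of these is transitive on $\{1,\dots,m\}$. Its image is generated by its values on $B_1\cup\cdots\cup B_l$ for some $l$. Keep the first $l$ terms of its sequence, follow them by $m+1,\dots,n$, and continue arbitrarily. The first $l$ blocks put $1,\dots,m$ in one orbit, and the next $n-m$ blocks join the remaining points to that orbit.

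This gives $2^{\aleph_0}$ transitive representations in $S_n$, and hence $2^{\aleph_0}$ subgroups of index $n$. The countable group $K$ cannot have more. ∎

The same construction recovers Theorem 3.8 of [**SW06**].

**Corollary 3.3.** *Let $K$ be a finitely presented $\mathbb Z$-group. If an epimorphism $\rho:K\to S_2$ has infinitely many lifts to $S_3$, then there are $2^{\aleph_0}$ epimorphisms $K\to S_n$ for each $n\ge3$.*

**Proof.** The construction of the distinct homomorphisms $\theta_c$ needs only that $\rho$ has infinitely many lifts. Carry it out with $m=3$. Choose $l$ so that $\rho$ is nontrivial on $B_l$, and let $c$ begin with $l$ zeros followed by $3,\dots,n$. The image of $\theta_c$ contains $(1\ 2)$. For each $s\in\{3,\dots,n\}$ it also contains a permutation of $\{1,2,s\}$ that moves $s$. These two elements generate all permutations of $\{1,2,s\}$. So the image contains every transposition $(1\ s)$, and equals $S_n$. ∎

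## 4. Lifting for knot groups

Now let $Y$ be the infinite cyclic cover of the exterior of a knot in $S^3$. Then $Y$ is an oriented 3-manifold with $\pi_1Y=K$. Its boundary is $S^1\times\mathbb R$, on which a generating deck transformation $t$ acts by unit translation. The circle $\lambda=S^1\times\{0\}$ is a lift of the longitude.

We use two classical facts (see [**BZ03**]).

1. A Seifert surface lifts to $Y$. Hence $\lambda$ is null-homologous in $Y$.
2. The $\mathbb Z[t^{\pm1}]$-module $H_1(Y;\mathbb Z)$ has a square presentation matrix whose determinant $\Delta$ satisfies $\Delta(1)=\pm1$. Hence $H_1(Y;\mathbb Z_q)$ is finite for each prime $q$, being finitely generated over the finite ring $\mathbb Z_q[t^{\pm1}]/(\Delta)$.

**Lemma 4.1.** *Let $p$ and $q$ be distinct primes, and let $N$ be the kernel of an epimorphism $\rho:K\to\mathbb Z_q$. Then $K/N$ acts nontrivially on $H_1(N;\mathbb Z_p)$.*

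**Proof.** View $\rho$ as a homomorphism on $H_1(Y;\mathbb Z_q)$. Let $\hat Y\to Y$ be the cover with group $N$, and let $\tau$ be the deck transformation corresponding to $1\in\mathbb Z_q$. Since $\rho(\lambda)=0$, the boundary of $\hat Y$ consists of $q$ copies $C_i=\tau^iC_0$ of $\partial Y$, indexed by $i\in\mathbb Z_q$. Let $\lambda_i\subset C_i$ be the lift of $\lambda$.

Suppose that $\tau$ acts trivially on $H_1(\hat Y;\mathbb Z_p)=H_1(N;\mathbb Z_p)$. Then there is a finite 2-chain $D$ with coefficients in $\mathbb Z_p$ and $\partial D=\lambda_0-\lambda_1$. Write this boundary as $\sum e_i\lambda_i$, so that $e_0=1$ and $\sum e_i=0$. We may take $D$ to be a product in a collar of $\partial\hat Y$. Since $D$ is a cycle relative to the boundary, intersection with $D$ is a homomorphism $H_1(\hat Y;\mathbb Z_p)\to\mathbb Z_p$.

Choose finitely many loops, based at a point $b\in\lambda$, that generate $H_1(Y;\mathbb Z_q)$. For large $s$, their translates by $t^s$ and by $t^{-s}$ miss the compact projection of $D$ to $Y$. Each translated family still generates. So there are loops $u$ at $t^sb$ and $v$ at $t^{-s}b$ that miss this projection and satisfy $\rho(u)=1$ and $\rho(v)=-1$. Let $\delta$ be the straight arc in $\partial Y$ from $t^{-s}b$ up to $t^sb$. It crosses $\lambda$ once.

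The loop $\delta u\delta^{-1}v$ lifts to $q$ loops $\gamma_i=\tau^i\gamma_0$. The loop $\gamma_i$ runs up $C_i$ and down $C_{i+1}$, and otherwise avoids $D$. Pushed slightly into the interior, it meets $D$ only beside its crossings of $\lambda_i$ and $\lambda_{i+1}$. These crossings have opposite signs. Thus, up to a sign independent of $i$,
$$\gamma_i\cdot D=e_i-e_{i+1}.$$

The $\gamma_i$ are homologous mod $p$, so these $q$ differences are equal. Their sum is zero and $q$ is invertible mod $p$, so they all vanish. But then $0=\sum e_i=qe_0=q$ in $\mathbb Z_p$, a contradiction. ∎

**Theorem 4.2.** *Let $K$ be the commutator subgroup of a knot group. Every epimorphism $K\to S_2$ lifts to an epimorphism $K\to S_3$, and every epimorphism $K\to\mathbb Z_3$ lifts to an epimorphism $K\to A_4$.*

**Proof.** Let $\rho:K\to\mathbb Z_q$ be the given epimorphism and $N$ its kernel, and take $(q,p)=(2,3)$ or $(3,2)$. By Maschke's theorem, the $\mathbb Z_p[\mathbb Z_q]$-module $H_1(N;\mathbb Z_p)=N/[N,N]N^p$ is a direct sum of simple modules. By Lemma 4.1 it has a simple quotient $W=N/M$ on which $\mathbb Z_q$ acts nontrivially.

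The subgroup $M$ is normal in $K$, and $W$ is a finite $p$-group. Any element of order $q$ in $K/M$ generates a complement to $W$. So $\rho$ lifts to an epimorphism
$$K\to K/M\cong W\rtimes\mathbb Z_q.$$

In both cases $1+z+\cdots+z^{q-1}$ is irreducible mod $p$, so there is only one nontrivial simple module. For $q=2$ it is $\mathbb Z_3$ with the inversion action. For $q=3$ it is the Klein four-group with its three involutions permuted cyclically. Hence $W\rtimes\mathbb Z_q$ is $S_3$ or $A_4$ respectively, compatibly with the projection to $\mathbb Z_q$. ∎

**Remark 4.3.** With $q=2$ and $p$ any odd prime, the same proof lifts every epimorphism $K\to S_2$ onto the dihedral group of order $2p$.

## 5. Conclusion

The proof of Theorem 3.2 applies to every group with a layered presentation, whether or not it is a $\mathbb Z$-group. It rests on the bound $d$ and on the abelian normal complement to $S_{m-1}$ in $S_m$. The examples of [**SW06**] show that the conclusion can fail without them. A direct sum of countably infinitely many copies of $S_3$ has exactly $\aleph_0$ subgroups of index $3$ (Example 3.6 there, after Howie). There is also a finitely presented $\mathbb Z$-group with exactly $\aleph_0$ subgroups of index $5$ (Example 3.7 there, after Kim and Roush).

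Silver and Williams conjecture that for knot commutator subgroups every epimorphism onto $S_3$ lifts onto $S_4$. Our argument does not settle this. Lemma 4.1 needs the longitude to have trivial image, and an epimorphism onto $S_3$ may send it to a 3-cycle.

## References

[**Bu07**] J. O. Button, Finite covers of the infinite cyclic cover of a knot, arXiv:math/0703708.

[**BZ03**] G. Burde and H. Zieschang, *Knots*, 2nd edition, de Gruyter, Berlin, 2003.

[**Ha83**] R. Hartley, Lifting group homomorphisms, *Pacific J. Math.* **105** (1983), 311–320.

[**Ki98**] B. Kitchens, *Symbolic Dynamics: One-sided, Two-sided and Countable State Markov Shifts*, Springer, Berlin, 1998.

[**La09**] M. Lackenby, Large groups, Property $(\tau)$ and the homology growth of subgroups, *Math. Proc. Cambridge Philos. Soc.* **146** (2009), 625–648; arXiv:math/0509036.

[**Li95**] C. Livingston, Lifting representations of knot groups, *J. Knot Theory Ramifications* **4** (1995), 225–234.

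[**LS77**] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, Berlin, 1977.

[**Mi68**] J. Milnor, Infinite cyclic coverings, in *Conference on the Topology of Manifolds* (Michigan State Univ., 1967), Prindle, Weber & Schmidt, Boston, 1968, 115–133.

[**P76**] K. A. Perko, On dihedral covering spaces of knots, *Invent. Math.* **34** (1976), 77–82.

[**SW96**] D. S. Silver and S. G. Williams, Augmented group systems and shifts of finite type, *Israel J. Math.* **95** (1996), 231–251.

[**SW99**] D. S. Silver and S. G. Williams, On groups with uncountably many subgroups of finite index, *J. Pure Appl. Algebra* **140** (1999), 75–86.

[**SW06**] D. S. Silver and S. G. Williams, Lifting representations of $\mathbb Z$-groups, *Israel J. Math.* **152** (2006), 313–331. Statement numbers refer to arXiv:math/0405457.
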